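\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mc}{m_{\mathrm{comp}}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\lev}{\operatorname{lev}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{The computational threshold for completing a noisy Cayley table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of the multiplication table of an unknown group of order $n$ from $m$ random entries. Each entry is genuine with probability $\lambda$ and is otherwise a uniformly random label. Up to logarithmic factors, exhaustive search recovers almost all of the table from $n/\lambda$ entries. We show that the threshold for efficient methods, in the low-degree sense, is $(n/\lambda)^{3/2}$. Above it, a polynomial-time algorithm recovers the table of every finite group exactly. Below it, low-degree polynomials do asymptotically no better than a constant estimator, already for addition modulo a prime. The two bounds match up to polylogarithmic factors at every noise level. In particular, a complete table can be corrected efficiently when only a fraction $n^{-1/3+o(1)}$ of its entries are genuine, and low-degree polynomials cannot improve the exponent $1/3$.
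\end{abstract}

\section{Introduction}

Filling in the multiplication table of a finite group from a random subset of its entries has become a standard benchmark in machine learning. It is the task on which grokking was discovered~\cite{Power22}, and it is used to study how learning algorithms find algebraic rules~\cite{MLWS24,Tian25,Huh26}.

\paragraph{Set-up.}
Let $\circ$ be an unknown group law on the set of labels $[n]$. Neither the isomorphism type of the group nor the meaning of the labels is given. Fix $m\in(0,n^2]$ and $\lambda\in(0,1]$, and put $\rho=m/n^2$ and $p=\rho\lambda$. Independently of the others, each cell $(a,b)\in[n]^2$ of the table is
\begin{equation}\label{eq:model}
\begin{cases}
\text{\emph{genuine}, and shows } a\circ b, & \text{with probability } p,\\
\text{\emph{corrupted}, and shows a uniform label}, & \text{with probability } \rho(1-\lambda),\\
\text{\emph{blank}}, & \text{with probability } 1-\rho.
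\end{cases}
\end{equation}
The learner thus sees $m$ entries on average, and is not told which of them are genuine. For a triple $t=(a,b,c)$, we write $X_t=\1\{a\circ b=c\}$ and $Y_t=\1\{\text{cell $(a,b)$ shows $c$}\}$. The triple is \emph{true} if $X_t=1$ and \emph{false} otherwise. We want to know how large $m$ must be to recover $X$ from $Y$ in polynomial time.

\subsection{State of the art}

\paragraph{Statistical conditions.}
For exact entries, Balister, Illingworth, Scott and Tamitegama~\cite{BIST26} proved that the table can be reconstructed after $\frac n3(\log n+O_P(1))$ random queries. With noise, a union bound shows that exhaustive search recovers all but a vanishing fraction of the table once $m\gg n\log^2(n)/\lambda$; see Proposition~\ref{prop:stat}.

\paragraph{Learning algorithms.}
For noiseless modular addition, Mohamadi, Li, Wu and Sutherland~\cite{MLWS24} showed that permutation-equivariant kernel methods need a constant fraction of the table. They also showed that quadratic networks with a large margin generalize from $\widetilde O(n^{5/3})$ entries. Tian~\cite{Tian25} showed that $O(n\log n)$ entries preserve the relevant local maxima of an energy function. These two positive results describe good solutions. They do not bound the time needed to find one from so few entries.

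\paragraph{Correcting tables.}
The quadrangle criterion repairs a table with fewer than $n$ holes~\cite{Voj07}. Self-correction~\cite{BLR93,EKKRV00} applies to complete tables in which most entries are right. Our entries are also noisy equations in three unknowns. For the simplest such problem, $3$-XOR with bias $\lambda$, spectral methods use about $n^{3/2}/\lambda^2$ equations~\cite{AOW15,BM16}.

\subsection{Open problems and our contribution}

\paragraph{Open problems.}
Huh~\cite{Huh26} proposed Cayley-table completion as the algebraic counterpart of matrix completion, and raised the problem of proving recovery guarantees for it. The results above leave two basic questions unanswered.
\begin{enumerate}
\item From how many noisy entries can an arbitrary group be recovered in polynomial time?
\item Can the statistical rate $n/\lambda$ be attained efficiently?
\end{enumerate}

\paragraph{Main contribution.}
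Both answers are governed by
\begin{equation}\label{eq:mcomp}
\mc:=\left(\frac{n}{\lambda}\right)^{3/2}.
\end{equation}
Our first result is a low-degree lower bound. It holds for cyclic groups of prime order and, more generally, for elementary abelian groups. If $m$ is below $\mc$ by a large enough polylogarithmic factor, then polynomials of polylogarithmic degree cannot decide whether a given triple is true. This is evidence of a polynomial gap between the statistical and the computational sample sizes.

Our second result is a polynomial-time algorithm that recovers \emph{every} finite group exactly once $m\geq \mc\log^7n$. It uses nothing but associativity. Its dependence $\lambda^{-3/2}$ on the noise is better than the spectral dependence $\lambda^{-2}$. For a complete table, it tolerates $\lambda\approx n^{-1/3}$, whereas the analogy with $3$-XOR suggests $n^{-1/4}$.

\subsection{Low-degree polynomial framework}\label{sec:LD}

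Given a prior on the group law and a scalar target $x$, Schramm and Wein~\cite{SW22} measure the performance of polynomials of degree $D$ by
\[
\mathrm{MMSE}_{\leq D}:=\inf_{g:\ \deg(g)\leq D}\E\big[(g(Y)-x)^2\big].
\]
Failure for $D\gg\log n$ is widely used as evidence of computational hardness~\cite{Wein25}. It is not a proof of hardness, and the general conjecture linking the two has counterexamples~\cite{Mao26}. Our lower bound is an unconditional statement about $\mathrm{MMSE}_{\leq D}$.

Three methods are available to bound this quantity: joint cumulants~\cite{SW22}, dual certificates that depend on the latent variables~\cite{SohnWein25}, and almost orthonormal bases~\cite{CGGV25}. We combine the first two. The main difficulty is that the latent variable is a permutation. Its coordinates are dependent, so the cumulants of disconnected configurations do not vanish. We control them with exact identities satisfied by every labelling of the group. An exact identity of the prior is also used in~\cite{CV26}, to discard nodes of degree two from the multigraphs that index polynomials in a Gaussian mixture.

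\subsection{Further related literature}

\paragraph{Thresholds below the spectral one.}
In block models with more than $\sqrt n$ communities, counting suitable subgraphs succeeds below the Kesten--Stigum threshold~\cite{CMSW25,CGV25}. The exponent of $\lambda$ in~\eqref{eq:mcomp} is a phenomenon of the same kind.

\paragraph{Random complexes.}
An application of associativity corresponds to a tetrahedron, and repeated applications to a stacked triangulation. In random $2$-complexes, such triangulations appear at face density of order $n^{-1/2}$~\cite{KPS16,LP21}. This is the density of observed cells at $m=n^{3/2}$. Gowers and Long~\cite{GL20} use triangulated surfaces to study partially associative tables.

\subsection{Organization of the manuscript}

Section~\ref{sec:main} contains the results. Sections~\ref{sec:overviewLB} and~\ref{sec:overviewUB} present the ingredients of the lower bound and the algorithm, and Section~\ref{sec:discussion} discusses their scope. Sections~\ref{sec:notation}--\ref{sec:proofLB} prove the lower bound and Section~\ref{sec:proofUB} proves the upper bound. Auxiliary results are proved in the appendix. Logarithms are natural unless a base is shown.

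\section{Model and main results}\label{sec:main}

\paragraph{Randomly labelled groups.}
For the lower bound, let $G$ be the additive group of a finite vector space over a prime field $\F$, with $|G|=n$. This covers addition modulo a prime and bitwise XOR. Draw a uniform bijection $\pi:[n]\to G$ and set $a\circ b=\pi^{-1}(\pi(a)+\pi(b))$. The learner knows $G$, but not $\pi$.

\paragraph{Low-degree lower bound.}
The target is $x=X_{(1,2,3)}$. The event $x=1$ requires $\pi(1),\pi(2)\neq0$, which has probability $(n-2)/n$, and then has conditional probability $1/(n-2)$. Hence $\E[x]=1/n$, and the zero estimator has risk $1/n$.

\begin{theorem}[Low-degree lower bound]\label{thm:LB}
Let $D\geq2$ and $n\geq(10D)^9$. For all $m\in(0,n^2]$ and $\lambda\in(0,1]$,
\[
\mathrm{MMSE}_{\leq D}\geq\frac1n\left(1-\frac4n-(10D)^{35}\,\frac{m}{\mc}\right).
\]
\end{theorem}

Thus polynomials of degree $\log^2n$ are asymptotically trivial when $m\leq\mc/\log^{71}n$. If $m\leq n^{-\delta}\mc$ for a fixed $\delta\in(0,1)$, the same holds up to degree $n^{\delta/40}$.

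\paragraph{Matching upper bound.}
The next result involves no prior and no assumption on the group.

\begin{theorem}[Polynomial-time recovery]\label{thm:UB}
There is a numerical constant $n_0$ with the following property. Suppose that $n\geq n_0$ and $\mc\log^7n\leq m\leq n^2$. For every group law on $[n]$, the algorithm of Section~\ref{sec:overviewUB}, given $Y$, $m$ and $\lambda$, returns the exact table with probability at least $1-1/n$. It uses $O(n^6\log^3n)$ operations.
\end{theorem}

For $m=n^2$, the condition reads $\lambda\geq n^{-1/3}\log^{14/3}n$. When $\lambda$ is polynomially smaller than this, Theorem~\ref{thm:LB} applies even to the complete table. The two theorems therefore cover all pairs $(m,\lambda)$, up to polylogarithmic factors.

\paragraph{The gap.}
For comparison, we record what exhaustive search achieves.

\begin{proposition}\label{prop:stat}
Let $n\geq3$ and $\lambda\geq1/n$. With probability at least $1-2e^{-n}$, any group law that agrees with the largest number of observed entries is wrong on at most a fraction $C\sqrt{n\log^2(n)/(m\lambda)}$ of the cells, where $C$ is a numerical constant.
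\end{proposition}

\section{Proof overview for the lower bound}\label{sec:overviewLB}

In this section and in the proof of the lower bound, we write $A=10D$ and $\Lambda=A^6$, and we assume $D\geq2$ and $n\geq A^9$. For a family $\beta$ of indices, $Y^\beta$ stands for $\prod_{t\in\beta}Y_t$, and similarly for other variables.

\subsection{From triples to linear checks}

We give the learner the label of the identity and the inversion map. Until the last step of Section~\ref{sec:proofLB}, all probabilities in the lower bound are conditional on this information.

Choose one label in each set $\{a,a^{-1}\}$, where $a$ is not the identity. We call the chosen labels \emph{items}, write $I$ for their set, and put $y_i=\pi(i)$. A vector of elements of $G$ indexed by items is \emph{admissible} if $y_i\neq0$ and $y_i\neq\pm y_j$ for all $i\neq j$. The vector $y$ is uniform among the admissible vectors of $G^I$. It has two further properties, where signs are taken in $\F$ and so coincide in characteristic two.
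\begin{itemize}
\item[(P1)] The law of $y$ is invariant under permutations of the coordinates and changes of their signs.
\item[(P2)] As $(\sigma,i)$ runs over $\{\pm1\}\times I$, the element $\sigma y_i$ runs exactly once over $G\setminus\{0\}$.
\end{itemize}

A \emph{check} is a vector $e\in\F^I$ whose support $V(e)$ either has size two, or has size three with coefficients $\pm1$. We put $X_e=\1\{\sum_ie_iy_i=0\}$. A \emph{family} is a multiset $\gamma$ of checks, and $V(\gamma)$ is the union of their supports.

Call a triple $t=(a,b,c)$ \emph{active} if $X_t$ is not almost surely constant. In that case the linear form $\pi(a)+\pi(b)-\pi(c)$ in $y$ is a check. Its support consists of the items that equal one of $a,b,c$ up to inversion. We regard a set of active triples as a family of checks.

\subsection{A certificate built from posterior probabilities}

Suppose that, given $\pi$, the cells are independent and $\E[Y_t\mid\pi]=\mu_t:=pX_t+q$, for some $q\geq0$. Let $\mathcal B_D$ be the collection of sets of at most $D$ triples lying in distinct cells. For $\beta\in\mathcal B_D$, put $P_\beta=\E[Y^\beta]=\E[\mu^\beta]$ and
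\begin{equation}\label{eq:omega}
\omega_\beta:=\sum_{\alpha\subseteq\beta}(-1)^{|\beta\setminus\alpha|}\,\P[x=1\mid Y^\alpha=1]
\end{equation}
if $P_\beta>0$. Put $\omega_\beta=0$ otherwise. Clearly $|\omega_\beta|\leq2^{|\beta|}$.

\begin{lemma}\label{lem:certificate}
If $p+nq\leq3/4$, then every polynomial $g$ of degree at most $D$ satisfies
\[
\E[(g(Y)-x)^2]\geq\E[x]-\sum_{\beta\in\mathcal B_D}4^{|\beta|}\omega_\beta^2P_\beta .
\]
\end{lemma}

\subsection{Cumulant bounds}

For a random variable $\varphi$ and a family $\gamma$, let $\kappa(\varphi;\gamma)$ be the joint cumulant of $\varphi$ and $(X_e)_{e\in\gamma}$. In particular, $\kappa(\varphi;\emptyset)=\E[\varphi]$. The following estimate is the core of the lower bound.

\begin{theorem}\label{thm:cumulant}
Let $U\subseteq I$ and let $\varphi$ be a real function of $y_U$. Let $\gamma$ be a family of $f\leq D$ checks with $|U\cup V(\gamma)|\leq5D$, and put $v=|V(\gamma)\setminus U|$. Then
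\begin{align}
|\kappa(\varphi;\gamma)|&\leq\E|\varphi|\;4^ff!\,\Lambda^v\,n^{-2v/3},\label{eq:cum1}\\
|\kappa(\varphi;\gamma)|&\leq\E|\varphi|\;4^ff!\,\Lambda^v\,n^{f/2-v}.\label{eq:cum2}
\end{align}
\end{theorem}

\paragraph{Proof idea.}
If no part of $\gamma$ can be cut off by removing two items, then the checks have rank at least $2v/3$, which gives~\eqref{eq:cum1}. Otherwise, we sum over all the ways of placing that part elsewhere. By (P2), the sum depends on at most two coordinates of $y$. This expresses $\kappa(\varphi;\gamma)$ through cumulants of smaller families.

\subsection{Low-degree lower bound}

We indicate where $\mc$ comes from, ignoring factors $D^{O(f)}$ with $f=|\beta|$. A recursion and~\eqref{eq:cum1} give $|\omega_\beta|P_\beta\lesssim\E[x]\,p^fn^{-2v/3}$. Since $\omega_\beta$ is bounded and $P_\beta\geq q^f$, we may lower the exponent $2$ to $3/2$:
\[
\omega_\beta^2P_\beta\lesssim\big(|\omega_\beta|P_\beta\big)^{3/2}q^{-f/2}\lesssim\E[x]^{3/2}\,n^{-v}\,(p^3/q)^{f/2}.
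\]
The factor $n^{-v}$ pays for the number of sets $\beta$. For $q\asymp\rho/n$, the ratio $p^3/q$ has order $(m/\mc)^2$. The bound~\eqref{eq:cum2} takes over when $\lambda$ is close to one.

\section{Proof overview for the upper bound}\label{sec:overviewUB}

\subsection{Construction of the formula}

The algorithm manipulates sets of triples by two operations. One is intersection. The other is the \emph{associator}
\[
\langle T_1,T_2,T_3\rangle:=\big\{(a,b,c):\ \exists\,u,v,w\text{ with }(b,u,v)\in T_1,\ (a,v,w)\in T_2,\ (c,u,w)\in T_3\big\}.
\]
If the three triples on the right are true, then $a\circ(b\circ u)=c\circ u$, so $(a,b,c)$ is true.

Here is the reasoning behind the construction. Suppose that $T_i$ contains each true triple with probability $\alpha_i$ and has overall density $W_i$. The associator roughly has parameters $(n\alpha_1\alpha_2\alpha_3,\,n^3W_1W_2W_3)$, and the intersection $(\alpha_1\alpha_2,\,W_1W_2)$. Both preserve the inequality $W\ll\alpha^3$. The data have parameters $(p,\rho/n)$, which satisfy it precisely when $m\gg\mc$. We therefore want to compose the operations so as to land on $\alpha=1$. On the way, $\alpha$ must not exceed one. It must also stay above $n^{-1/2}$, because the true triples alone contribute $\alpha/n$ to $W$.

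\paragraph{Parameters.}
Set
\[
N=\left\lfloor\frac{\log n}{\log\log n}\right\rfloor,\qquad\theta=n^{1/N},\qquad\varepsilon=\frac1{\log^2n},\qquad R=\lceil10\log n\rceil .
\]
Let $k$ be the largest integer with $\theta^{-k}\geq(\varepsilon\lambda n)^{-1/2}$, and put $p_0=\theta^{-k}$. Under the assumptions of Theorem~\ref{thm:UB}, we check in Section~\ref{sec:proofUB} that
\begin{equation}\label{eq:parameters}
N/3\leq k<N/2,\qquad NR^2p_0\leq p .
\end{equation}

\paragraph{Formulas.}
A \emph{formula} is an expression built from \emph{atoms}, written $\bullet$, by the two operations. Its \emph{level} is defined by
\[
\lev(\bullet)=k,\qquad\lev(F_1\cap F_2)=\lev(F_1)+\lev(F_2),\qquad\lev\langle F_1,F_2,F_3\rangle=\sum_{i=1}^3\lev(F_i)-N .
\]
We put $\alpha_F=\theta^{-\lev(F)}=n^{\#\text{associators}}\,p_0^{\#\text{atoms}}$.

Let $s=N-2k$, so that $1\leq s\leq k$. The move $F\mapsto\langle F,\bullet,\bullet\rangle$ lowers the level by $s$. Write $k=hs+r$ with $h\geq1$ and $0\leq r<s$. Applying the move $h$ times to an atom gives a formula $\Phi$ of level $r$. Starting from $F=\Phi$, we repeat
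\begin{equation}\label{eq:walk}
F\leftarrow\begin{cases}\langle F,\bullet,\bullet\rangle&\text{if }\lev(F)\geq s,\\ F\cap\Phi&\text{if }0<\lev(F)<s,\end{cases}
\end{equation}
until the level is zero. We call the result $F^*$.

\begin{lemma}\label{lem:formula}
The procedure stops, and $F^*$ has at most $N$ atoms. Its outermost operation is an associator, every atom is an argument of an associator, and every proper subformula has its level in $[1,k]$.
\end{lemma}

\subsection{Moment bounds and final estimator}

Take $R^2$ copies of $F^*$, indexed by $(i,j)\in[R]^2$, and create one \emph{batch} for each atom of each copy. Put each observed triple, independently, into at most one batch, each batch being chosen with probability $p_0/p$. This is possible by~\eqref{eq:parameters}. Replace each atom by its batch and evaluate the copies. This gives sets of triples $T_{ij}$, and we put
\[
\widehat T=\bigcap_{i=1}^R\bigcup_{j=1}^RT_{ij}.
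\]
The next two propositions hold under the assumptions of Theorem~\ref{thm:UB}. They come from a first and a second moment computation respectively.

\begin{proposition}\label{prop:false}
Every false triple belongs to $\widehat T$ with probability at most $n^{-10}$.
\end{proposition}

\begin{proposition}\label{prop:true}
Every true triple not containing the identity belongs to $\widehat T$ with probability at least $1-Rn^{-4}$.
\end{proposition}

The algorithm ends as follows. For each $(a,b,c)\in\widehat T$ with $c\notin\{a,b\}$, it writes $c$ in the cell $(a,b)$. It declares the label whose row is empty to be the identity, and fills in its row and column accordingly. It then writes the identity in all remaining empty cells. If one of these steps is ambiguous, it reports failure.

\section{Discussions}\label{sec:discussion}

\paragraph{The role of noise.}
Theorem~\ref{thm:LB} remains valid for $\lambda=1$. The entries are then exact linear equations over $\F$, to which Gaussian elimination applies, and low-degree polynomials do not capture that algorithm. As for $3$-XOR, the theorem should be read as evidence of hardness for general algorithms only when $\lambda$ is bounded away from one.

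\paragraph{Equivariant learners.}
An estimator that commutes with relabellings has the same risk for all labellings of $G$. For such estimators of low degree, Theorem~\ref{thm:LB} therefore applies to the ordinary table of addition modulo a prime. Equivariance is the setting of the kernel lower bound of~\cite{MLWS24}. We make no claim about gradient descent, or about the continuous relaxations considered in~\cite{Huh26}.

\paragraph{Open problems.}
The upper bound holds for all groups and the lower bound for elementary abelian groups, so $\mc$ is the threshold for the hardest groups. Some families of groups may be easier. We have also not optimized the logarithmic factors or the running time.

\section{Notation for families of checks}\label{sec:notation}

Fix $U$ and $\gamma$ as in Theorem~\ref{thm:cumulant}. The items of $V(\gamma)\setminus U$ are called \emph{new}. Let $\F^U$ be the space of vectors supported in $U$. The \emph{relative rank} of a family $S$ is
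\[
r_U(S)=\dim(\spn(S)+\F^U)-|U| .
\]
A family is \emph{consistent} if some admissible vector satisfies all its checks. The span of a consistent family contains no nonzero multiple of a \emph{forbidden form}, that is, of $y_i$ or $y_i\pm y_j$ with $i\neq j$.

Let $S\subseteq\gamma$ have $v'$ new items. Given $y_U$, these items have at least $(n-10D)^{v'}\geq n^{v'}/2$ admissible values, all equally likely. At most $n^{v'-r_U(S)}$ of them satisfy $S$. Hence
\begin{equation}\label{eq:prob}
\P[X^S=1\mid y_U]\leq2\,n^{-r_U(S)} .
\end{equation}
In particular, $\E[X_e]\leq2/n$ for every check $e$.

For a nonempty subfamily $S\subseteq\gamma$, define
\[
\partial S=V(S)\cap\big(U\cup V(\gamma\setminus S)\big),\qquad d(S)=\min\{3,|V(S)|\}\geq2 .
\]
We say that $S$ is \emph{loose} if $|\partial S|<d(S)$. Equivalently, $|\partial S|\leq2$ and some item of $S$ lies outside $\partial S$.

\begin{lemma}[Rank]\label{lem:rank}
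\begin{itemize}
\item[(i)] If $\gamma$ has no loose subfamily and is partitioned into consistent families $\gamma_b$, then $\sum_br_U(\gamma_b)\geq2v/3$.
\item[(ii)] Let $H$ be an inclusion-minimal loose subfamily of $\gamma$. If $H$ is consistent and $|\partial H|=2$, then $r_{\partial H}(H)\geq\frac23|V(H)\setminus\partial H|$.
\end{itemize}
\end{lemma}

\paragraph{Relocations.}
Let $H\subseteq\gamma$ and $\gamma'=\gamma\setminus H$. Suppose that $V(H)=B\sqcup J$, where $|B|\leq2$, $w:=|J|\geq1$, and $J$ is disjoint from $U\cup V(\gamma')$. A \emph{relocation} $\iota$ assigns to each $i\in J$ a sign $\sigma_i$ and an item $\iota(i)\in I\setminus B$, these items being distinct. Substituting $\sigma_iy_{\iota(i)}$ for $y_i$ turns $H$ into a family $H^\iota$.

\begin{lemma}[Sum over relocations]\label{lem:count}
There are real numbers $c_0$ and $c_e$ such that, almost surely,
\[
\sum_\iota X^{H^\iota}=c_0+\sum_{e:\ V(e)=B}c_eX_e,\qquad\sum_e|c_e|\leq(\Lambda/1000)^w\,n^{w-r_B(H)} .
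\]
The sum over checks $e$ can be taken empty if $|B|\leq1$ or if $H$ is inconsistent.
\end{lemma}

\section{Control of the cumulants: proof of Theorem~\ref{thm:cumulant}}\label{sec:cumulant}

We use two classical formulas~\cite{LS59}. The moment--cumulant formula is
\[
\kappa(Z_1,\dots,Z_l)=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{C\in\mathcal P}\E\Big[\prod_{i\in C}Z_i\Big],
\]
where $\mathcal P$ runs over the partitions of $[l]$. The Leonov--Shiryaev formula, for a single product among the arguments, is
\[
\kappa(Z_1,\dots,Z_j,\ Z_{j+1}\cdots Z_l)=\sum_{\mathcal P}\prod_{C\in\mathcal P}\kappa\big((Z_i)_{i\in C}\big),
\]
where $\mathcal P$ runs over the partitions of $[l]$ all of whose blocks meet $\{j+1,\dots,l\}$.

By homogeneity, we assume $\E|\varphi|=1$. Write $a_f=4^ff!$ and $\eta=\Lambda n^{-2/3}\leq1$.

\subsection{Step 1: the relocation inequality}

Take $H,B,J$ as in Lemma~\ref{lem:count}, and put $O=(U\cup V(\gamma'))\setminus B$. Let $j(\iota)$ be the number of items that $\iota$ sends into $O$. The family $\gamma'\cup H^\iota$ has $f$ checks and $v-j(\iota)$ new items. Since $w\leq3D$ and $|O|\leq5D$,
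\begin{equation}\label{eq:collisions}
\#\{\iota:\ j(\iota)=j\}\leq(2w|O|)^j\,n^{w-j}\leq A^{2j}n^{w-j} .
\end{equation}
At least $(n-10D)^w\geq n^w/2$ relocations have $j(\iota)=0$. By (P1), each of these satisfies $\kappa(\varphi;\gamma'\cup H^\iota)=\kappa(\varphi;\gamma)$.

By the Leonov--Shiryaev formula,
\[
\kappa\big(\varphi,(X_e)_{e\in\gamma'},X^{H^\iota}\big)=\kappa(\varphi;\gamma'\cup H^\iota)+\mathrm{Rem}_\iota,
\]
where $\mathrm{Rem}_\iota$ collects the partitions with at least two blocks, all meeting $H^\iota$. We sum over $\iota$ and apply Lemma~\ref{lem:count} on the left. A cumulant of at least two variables vanishes if one of them is constant, so $c_0$ does not contribute. We obtain
\begin{equation}\label{eq:relocation}
\frac{n^w}2\,|\kappa(\varphi;\gamma)|\leq\sum_e|c_e|\,|\kappa(\varphi;\gamma'\cup\{e\})|+\sum_{\iota:\ j(\iota)\geq1}|\kappa(\varphi;\gamma'\cup H^\iota)|+\sum_\iota|\mathrm{Rem}_\iota| .
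\end{equation}
Each cumulant on the right involves at most $5D$ items in total, so it satisfies the size conditions of the theorem.

We prove~\eqref{eq:cum1} for all $U$ and $\varphi$ at once, by induction on $(f,v)$ in lexicographic order. The case $f=0$ is trivial. Steps 2 and 3 carry out the induction.

\subsection{Step 2: families without a loose subfamily}

Apply the moment--cumulant formula. A partition contributes only if the checks in each block are consistent. By~\eqref{eq:prob} and Lemma~\ref{lem:rank}(i), its product of moments is then at most $2^fn^{-2v/3}$ in absolute value.

The sum of the weights $(|\mathcal P|-1)!$ counts ordered partitions whose first block contains $\varphi$. Each of these arises by listing the $f$ checks in some order and deciding, before each check, whether to start a new block. The sum is thus at most $2^ff!$. Hence $|\kappa(\varphi;\gamma)|\leq a_fn^{-2v/3}\leq a_f\eta^v$.

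\subsection{Step 3: families with a loose subfamily}

Let $H$ be a minimal loose subfamily, $B=\partial H$ and $J=V(H)\setminus B$. We bound the three sums in~\eqref{eq:relocation}.

\paragraph{First sum.}
We may assume that $|B|=2$ and that $H$ is consistent. Each family $\gamma'\cup\{e\}$ has at most $f$ checks and exactly $v-w$ new items. By Lemmas~\ref{lem:rank}(ii) and~\ref{lem:count} and the induction hypothesis, the sum is at most
\[
(\Lambda/1000)^wn^{w/3}a_f\eta^{v-w}\leq10^{-3}\,n^wa_f\eta^v .
\]

\paragraph{Remainders.}
We claim that
\begin{equation}\label{eq:rem}
|\mathrm{Rem}_\iota|\leq10^{-3}\,a_f\,\eta^{v-j(\iota)} .
\end{equation}
Consider a partition occurring in $\mathrm{Rem}_\iota$. Let $\gamma_0,\dots,\gamma_l$ be the families of checks in its blocks, where $l\geq1$ and $\gamma_0$ accompanies $\varphi$. Put $f_b=|\gamma_b|$. The partition splits $H$ into nonempty proper subfamilies $H_0,\dots,H_l$. By minimality, $|\partial H_b|\geq d(H_b)$ for all $b$.

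By induction, the first block has cumulant at most $a_{f_0}\eta^{|V(\gamma_0)\setminus U|}$ in absolute value. For $b\geq1$, pick a check $e$ in the relocated copy of $H_b$. Apply the induction hypothesis with $X_e$ in place of $\varphi$ and $V(e)$ in place of $U$. We have $\E[X_e]\leq2\Lambda^{-3/2}\eta^{3/2}$ and $|V(e)|-\frac32\leq\frac12|V(e)|\leq\frac12d(H_b)$. The cumulant of block $b$ is therefore at most
\[
2\Lambda^{-3/2}\,a_{f_b}\,\eta^{|V(\gamma_b)|-d(H_b)/2}
\]
in absolute value.

We now add the exponents of $\eta$. Let $m_i$ be the number of families $H_b$ that contain the item $i\in V(H)$, and put $M=\sum_i(m_i-1)$. The relocated copy of $i$ occurs in at least $m_i$ blocks, so
\[
|V(\gamma_0)\setminus U|+\sum_{b\geq1}|V(\gamma_b)|\geq v-j(\iota)+M .
\]
An item of $\partial H_b$ either lies in $B$ or has $m_i\geq2$. Consequently,
\[
\sum_{b\geq0}d(H_b)\leq\sum_{b\geq0}|\partial H_b|\leq2M+|B| .
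\]
Since $d(H_0)\geq2\geq|B|$, this gives $\frac12\sum_{b\geq1}d(H_b)\leq M$. The total exponent is thus at least $v-j(\iota)$.

For given sizes $(f_0,\dots,f_l)$, the sum of $\prod_ba_{f_b}$ over the partitions is at most $a_f$. There are at most $D^l$ choices of sizes. As $\sum_{l\geq1}(2D\Lambda^{-3/2})^l\leq10^{-3}$, the claim~\eqref{eq:rem} follows.

\paragraph{Conclusion.}
For $j(\iota)\geq1$, induction gives $|\kappa(\varphi;\gamma'\cup H^\iota)|\leq a_f\eta^{v-j(\iota)}$. Insert these bounds and~\eqref{eq:collisions} into~\eqref{eq:relocation}. Since $A^2/(n\eta)\leq A^{-4}$,
\[
\frac12|\kappa(\varphi;\gamma)|\leq a_f\eta^v\Big(2\cdot10^{-3}+2\sum_{j\geq1}A^{-4j}\Big)\leq\frac12a_f\eta^v .
\]
This proves~\eqref{eq:cum1}.

\subsection{Step 4: proof of~\eqref{eq:cum2}}

We fix $f$ and use induction on $v$. If every new item lies in at least two checks, then $2v\leq3f$, and~\eqref{eq:cum2} follows from~\eqref{eq:cum1}.

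Otherwise, some new item $i$ lies in a single check $e_0$. Apply~\eqref{eq:relocation} with $H=\{e_0\}$, $J=\{i\}$ and $B=V(e_0)\setminus\{i\}$. The remainders vanish. All the families on the right have $f$ checks and $v-1$ new items. Moreover, $r_B(H)=1$, so $\sum_e|c_e|\leq\Lambda/1000$. Therefore
\[
\frac n2\,|\kappa(\varphi;\gamma)|\leq\big(\Lambda/1000+A^2\big)\,a_f\Lambda^{v-1}n^{f/2-v+1},
\]
which implies~\eqref{eq:cum2}.\qed

\section{Proof of the low-degree lower bound (Theorem~\ref{thm:LB})}\label{sec:proofLB}

Put $\Gamma=m/\mc=\rho\,n^{1/2}\lambda^{3/2}$. We may assume $A^{35}\Gamma\leq1$, since the statement is otherwise trivial. Then $p^3=\Gamma^2\rho/n\leq1/n$, so $p\leq1/2$. We write $\bar x$ for the expectation of $x$ given the identity and the inversion map.

\paragraph{Step 1: making room for blank cells.}
Let $Y'$ follow the model~\eqref{eq:model} with the same $p$, but with the probability of corruption divided by four. We can obtain $Y$ from $Y'$ by filling each blank cell with a uniform label, independently and with a suitable fixed probability.

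A polynomial $g(Y)$ of degree at most $D$ is a combination of the monomials $Y^\beta$ with $\beta\in\mathcal B_D$. Hence $\E[g(Y)\mid Y']$ is a polynomial of degree at most $D$ in $Y'$. By Jensen's inequality, its risk is no larger. We may thus work with $Y'$, for which $q=\rho(1-\lambda)/(4n)$ and Lemma~\ref{lem:certificate} applies.

We have $p\sqrt n=\Gamma/\sqrt\lambda$ and $(p^3/q)^{1/2}=2\Gamma/\sqrt{1-\lambda}$, the latter being $+\infty$ if $q=0$. Using the first identity for $\lambda\geq1/2$ and the second otherwise, we get
\begin{equation}\label{eq:tau}
\tau:=\min\big\{p\sqrt n,\ (p^3/q)^{1/2}\big\}\leq3\Gamma .
\end{equation}

\paragraph{Step 2: a recursion for the coefficients.}
Suppose that $\beta$ contains an inactive triple $t$, so that $\mu_t$ is constant. If $\mu_t=0$, then $P_\beta=0$. If $\mu_t>0$, adding $t$ to $\alpha$ does not change $\P[x=1\mid Y^\alpha=1]=\E[x\mu^\alpha]/\E[\mu^\alpha]$. In both cases $\omega_\beta=0$. From now on we consider only sets of active triples.

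Define $s_\beta=\omega_\beta P_\beta$. M\"obius inversion of~\eqref{eq:omega} gives
\begin{equation}\label{eq:inversion}
\E[x\mu^\beta]=P_\beta\sum_{\alpha\subseteq\beta}\omega_\alpha=\sum_{\alpha\subseteq\beta}\omega_\alpha\,\E[\mu^\alpha\mu^{\beta\setminus\alpha}] .
\end{equation}
This also holds when $P_\beta=0$, as all three expressions then vanish.

Expand a moment into cumulants and single out the block containing $\varphi$. Since $\mu_t=pX_t+q$, this yields
\[
\E[\varphi\mu^\beta]=\sum_{\gamma\subseteq\beta}p^{|\gamma|}\kappa(\varphi;\gamma)\,P_{\beta\setminus\gamma} .
\]
Applying this formula on both sides of~\eqref{eq:inversion}, we find
\[
\sum_{\gamma\subseteq\beta}P_{\beta\setminus\gamma}\Big[p^{|\gamma|}\kappa(x;\gamma)-\sum_{\alpha\subseteq\gamma}\omega_\alpha\,p^{|\gamma\setminus\alpha|}\kappa(\mu^\alpha;\gamma\setminus\alpha)\Big]=0 .
\]
Since $P_\emptyset=1$, every bracket vanishes, by induction on $\beta$. In other words,
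\begin{equation}\label{eq:recursion}
s_\beta=p^{|\beta|}\kappa(x;\beta)-\sum_{\alpha\subsetneq\beta}\omega_\alpha\,p^{|\beta\setminus\alpha|}\kappa(\mu^\alpha;\beta\setminus\alpha) .
\end{equation}

\paragraph{Step 3: bounding the coefficients.}
Let $U_0$ be the set of items that equal $1$, $2$ or $3$ up to inversion. Put $f=|\beta|$ and $v=v(\beta)=|V(\beta)\setminus U_0|$. Let $\psi(f,v)$ be either $\Lambda^vn^{-2v/3}$ or $\Lambda^vn^{f/2-v}$. We claim that, with $L=16D^2$,
\begin{equation}\label{eq:sbeta}
|s_\beta|\leq\bar x\,(Lp)^f\,\psi(f,v) .
\end{equation}
This holds for $\beta=\emptyset$, because $s_\emptyset=\bar x$.

For $f\geq1$, note that $|U_0\cup V(\beta)|\leq3D+3\leq5D$. Apply Theorem~\ref{thm:cumulant} to the first term of~\eqref{eq:recursion} with $U=U_0$, and to the term indexed by $\alpha$ with $U=U_0\cup V(\alpha)$. In the latter case, there are $v-v(\alpha)$ new items and $\E|\mu^\alpha|=P_\alpha$. The function $\psi$ is multiplicative, and $a_j\leq(4D)^j$ for $j\leq D$. Induction therefore gives
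\[
|s_\beta|\leq\bar x\,p^f\psi(f,v)\Big[(4D)^f+\sum_{j=1}^f\binom fj(4D)^jL^{f-j}\Big]\leq\bar x\,(Lp)^f\psi(f,v)\Big[\frac18+e^{1/4}-1\Big].
\]
This proves~\eqref{eq:sbeta}.

\paragraph{Step 4: summation.}
We have $v\leq3f$. Once the $v$ new items are chosen, at most $2(v+3)+1\leq A$ labels can occur in $\beta$. Hence at most $n^vA^{3f}$ sets $\beta$ have parameters $(f,v)$. We use $L\leq A^2/6$ and $3f+1\leq4^f$. The two versions of~\eqref{eq:sbeta} give
\[
\sum_{|\beta|=f}|s_\beta|^{3/2}\leq\bar x^{3/2}\big(A^{33}p^{3/2}\big)^f,\qquad\sum_{|\beta|=f}|s_\beta|\leq\bar x\,\big(A^{23}p\sqrt n\big)^f .
\]
Since $|\omega_\beta|\leq2^f$ and $P_\beta\geq q^f$, we have $\omega_\beta^2P_\beta\leq2^f|s_\beta|$ and, if $q>0$, also $\omega_\beta^2P_\beta\leq2^f|s_\beta|^{3/2}q^{-f/2}$. By~\eqref{eq:tau} and $A\geq20$,
\[
\sum_{\beta\in\mathcal B_D}4^{|\beta|}\omega_\beta^2P_\beta\leq\bar x^2+\bar x\sum_{f\geq1}\big(8A^{33}\tau\big)^f\leq\bar x^2+A^{35}\Gamma\,\bar x .
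\]
By Lemma~\ref{lem:certificate}, the conditional risk of any polynomial of degree at most $D$ is at least $\bar x(1-A^{35}\Gamma)-\bar x^2$.

It remains to average over the identity and the inversion map. The mean of $\bar x$ is $1/n$. By~\eqref{eq:prob}, we have $\bar x\leq2/n$ unless $\pi(3)=0$ and $\pi(2)=-\pi(1)$. That event has probability at most $2/n^2$. So the mean of $\bar x^2$ is at most $4/n^2$, and the theorem follows.\qed

\section{Proof of the upper bound}\label{sec:proofUB}

In this section the group law is fixed, we write it as a product, and $n$ is large enough.

\subsection{Proof of Theorem~\ref{thm:UB}}

We first check~\eqref{eq:parameters}. We have $\log n\leq\theta\leq2\log n$, and so
\[
(\lambda n)^{-1/2}\log n\leq p_0\leq2(\lambda n)^{-1/2}\log^2n .
\]
The lower bound gives $p_0>n^{-1/2}$, that is, $k<N/2$. The assumption $\mc\log^7n\leq n^2$ gives $(\lambda n)^{-1/2}\leq n^{-1/3}\log^{-7/3}n$. Hence $p_0\leq n^{-1/3}$, that is, $k\geq N/3$. Finally, $p=m\lambda/n^2\geq(\lambda n)^{-1/2}\log^7n$ and $NR^2=O(\log^3n)$, so $NR^2p_0\leq p$.

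By Propositions~\ref{prop:false} and~\ref{prop:true}, with probability at least $1-n^{-7}-Rn^{-2}\geq1-1/n$, the set $\widehat T$ contains no false triple and contains every true triple avoiding the identity. Assume this event.

A true triple has $c\in\{a,b\}$ exactly when $a$ or $b$ is the identity. So the identity is the only label with an empty row. Once its row and column are filled, every remaining empty cell has the form $(a,a^{-1})$. The output is therefore exact.

There are at most $NR^2$ operations on sets, and each takes time $O(n^6)$.\qed

\subsection{Proof of Lemma~\ref{lem:formula}}

The proper subformulas of $\Phi$ have levels in $[s,k]$. In~\eqref{eq:walk}, the level stays in $\{0,\dots,s+r-1\}$, and $s+r\leq k$. Each step adds $r$ modulo $s+r$. Counting the initialization as the first step, the level is therefore zero after at most $s+r$ steps. An intersection raises the level, so the outermost operation is an associator. No argument of an intersection is an atom, because $h\geq1$.

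Suppose that $F^*$ uses $i$ copies of $\Phi$ and $j$ further associators. Then $ir=js$ and $i+j\leq s+r$, which imply $i\leq s$ and $j\leq r$. The number of atoms is
\[
i(2h+1)+2j\leq s+2(hs+r)=s+2k=N .\qquad\qed
\]

\subsection{Proof of Proposition~\ref{prop:false}}

We define the \emph{witnesses} of a triple $t=(a,b,c)$ for a formula recursively. For an atom, the only witness is $t$. For an intersection, a witness is a pair of witnesses of $t$, one for each argument. For an associator, it is a choice of $(u,v,w)$ together with witnesses of $(b,u,v)$, $(a,v,w)$ and $(c,u,w)$ for the three arguments.

A witness assigns a triple to each atom. It is \emph{present} if each of these triples lies in the batch of its atom. The value of a formula contains $t$ if and only if some witness of $t$ is present.

A triple $t$ lies in a given batch with probability $\mu_0(t)=p_0X_t+p_0(1-\lambda)/(\lambda n)$. The cells are independent, and each goes to at most one batch. So the probability that given triples lie in given distinct batches is at most the product of their values of $\mu_0$. Let $M_F(t)$ be the sum of these products over the witnesses of $t$ for $F$. If $t\in\widehat T$, then for each $i$ some copy $(i,j)$ has a present witness. A union bound gives
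\begin{equation}\label{eq:first}
\P[t\in\widehat T]\leq\big(R\,M_{F^*}(t)\big)^R .
\end{equation}

Let $\nu(F)$ be the number of intersections in $F$. We show by induction that every subformula $F$ of $F^*$ satisfies $M_F(t)=P_FX_t+Q_F$, where $P_F,Q_F\geq0$ and
\begin{equation}\label{eq:invariant}
P_F\leq(1+3\varepsilon)^{2\nu(F)}\alpha_F\leq2\alpha_F,\qquad W_F:=Q_F+P_F/n\leq3\varepsilon\alpha_F^3 .
\end{equation}
The middle inequality holds because $\nu(F)\leq N$ and $N\varepsilon\to0$. We shall use that $p_0\leq\alpha_F\leq1$, by Lemma~\ref{lem:formula}.

\paragraph{Atoms.} Here $P_F=p_0$, and $W_F=p_0/(\lambda n)\leq\varepsilon p_0^3$ by the choice of $k$.

\paragraph{Associators.} Consider the three equations $bu=v$, $av=w$ and $cu=w$ in the unknowns $(u,v,w)$. Any one of them has $n^2$ solutions, any two have $n$ common solutions, and all three have $nX_t$. Expanding the product gives
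\[
P_F=nP_{F_1}P_{F_2}P_{F_3},\qquad W_F=n^3W_{F_1}W_{F_2}W_{F_3}\leq27\varepsilon^3\alpha_F^3 .
\]
Since $\alpha_F=n\alpha_{F_1}\alpha_{F_2}\alpha_{F_3}$, this implies~\eqref{eq:invariant}.

\paragraph{Intersections.} Here $M_F=M_{F_1}M_{F_2}$. Thus $Q_F=Q_{F_1}Q_{F_2}\leq9\varepsilon^2\alpha_F^3$ and $P_F\leq\prod_i(P_{F_i}+Q_{F_i})$. As $Q_{F_i}\leq3\varepsilon\alpha_{F_i}$, the bound on $P_F$ follows. Moreover, $n\alpha_F^2\geq np_0^2\geq1/\varepsilon$, so $P_F/n\leq2\varepsilon\alpha_F^3$. Hence $W_F\leq(9\varepsilon^2+2\varepsilon)\alpha_F^3\leq3\varepsilon\alpha_F^3$.

\medskip
For a false triple, we obtain $M_{F^*}(t)\leq3\varepsilon$. Since $3R\varepsilon\leq e^{-1}$, the right-hand side of~\eqref{eq:first} is at most $e^{-R}\leq n^{-10}$.\qed

\subsection{Proof of Proposition~\ref{prop:true}}

Fix a true triple $t=(a,b,ab)$ avoiding the identity. It suffices to show that each of the $R$ unions defining $\widehat T$ misses $t$ with probability at most $n^{-4}$.

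\paragraph{Step 1: a supply of witnesses.}
Introduce three \emph{root points} $0,1,2$ and one further point for each associator of $F^*$. Number the latter from $3$ onwards, so that each associator comes before those in its arguments. We attach a \emph{triangle}, that is, an increasing triple of points, to each subformula. The formula $F^*$ gets $(0,1,2)$. An intersection passes its triangle to both arguments. An associator with triangle $(i_1,i_2,i_3)$ and point $l$ gives its arguments the triangles $(i_2,i_3,l)$, $(i_1,i_2,l)$ and $(i_1,i_3,l)$, in this order.

Let $z_0$ be the identity, $z_1=a$ and $z_2=ab$. These three elements are distinct. Any choice $z$ of group elements at the other points defines a witness of $t$, in which the triangle $(i_1,i_2,i_3)$ carries the true triple
\[
\big(z_{i_1}^{-1}z_{i_2},\ z_{i_2}^{-1}z_{i_3},\ z_{i_1}^{-1}z_{i_3}\big).
\]
Call $z$ \emph{proper} if distinct atoms receive distinct cells.

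We claim that a uniform $z$ is proper with probability at least $1-N^2/n$. The last point of the triangle of an atom identifies its parent, so two distinct atoms have distinct triangles. Suppose that a non-root point lies in only one of the two. The cell of that triangle is an injective function of the value at this point, so the two cells coincide with probability at most $1/n$. Otherwise, the triangles have the same non-root points, and in particular the same last point. Equal cells would then force equal values in all three positions. This is impossible because $z_0,z_1,z_2$ are distinct. The claim follows.

\paragraph{Step 2: comparison with independent batches.}
Say that a cell is \emph{marked} for a batch if it is genuine and is put in that batch. This has probability $p_0$. Fix one of the unions. Let $\mathcal E$ be the event that, for one of its $R$ copies and some proper $z$, the cell of every atom is marked for the batch of that atom. On $\mathcal E$, the union contains $t$.

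The probability of $\mathcal E$ can only decrease if all the marks are made independent. To see this, we use McDiarmid's argument~\cite{McD80} and change the law of one cell at a time. Condition on the marks of the other cells. A proper witness uses the cell at most once. So either $\mathcal E$ holds regardless of this cell, or $\mathcal E$ is the event that the cell is marked for one of $l$ specified batches, with $l\geq0$. This has probability $lp_0$ when the marks are exclusive, and at most $lp_0$ when they are independent.

With independent marks, the $R$ copies are independent. Since $(2/3)^R\leq n^{-4}$, it remains to show that one copy succeeds with probability at least $1/3$.

\paragraph{Step 3: second moment.}
Let $Z$ be the number of proper $z$ whose cells are all marked, for one copy and with independent marks. Since $\alpha_{F^*}=1$, Step 1 gives $\E[Z]\geq1-N^2/n$.

For two choices $z,z'$, put $\sigma_i=z_i'z_i^{-1}$. An atom receives the same cell under $z$ and $z'$ if and only if $\sigma$ is constant on its triangle. For independent uniform $z,z'$, the vector $\sigma$ equals the identity at the root points, and has independent uniform values elsewhere. For a subformula $F$, let $C_F$ be the event that $\sigma$ is constant on the triangle of $F$. Define
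\[
K_F=\E\Big[\prod_{\text{atoms }F'\text{ of }F}p_0^{-\1\{C_{F'}\}}\ \Big|\ \text{the values of $\sigma$ on the triangle of }F\Big].
\]
Summing over all pairs $(z,z')$ and using $\alpha_{F^*}=1$, we get $\E[Z^2]\leq K_{F^*}$.

Let $\chi(F)$ be the number of associators in $F$. We claim that every proper subformula satisfies
\begin{equation}\label{eq:second}
K_F\leq(1+1/\theta)^{\chi(F)}\,\alpha_F^{-\1\{C_F\}} .
\end{equation}
This is an equality for atoms. For an intersection, the arguments use disjoint sets of further points, so $K_F=K_{F_1}K_{F_2}$ and the bound is preserved.

For an associator with point $l$, we must average $\prod_{i=1}^3\alpha_{F_i}^{-\1\{C_{F_i}\}}$ over $\sigma_l$. On $C_F$, the three events $C_{F_i}$ coincide and have probability $1/n$. The average is then at most
\[
1+\frac1{n\alpha_{F_1}\alpha_{F_2}\alpha_{F_3}}=\frac{1+\alpha_F}{\alpha_F},
\]
and $\alpha_F\leq1/\theta$ because the level is at least one. Outside $C_F$, the three events are disjoint and each has probability at most $1/n$. The average is then at most $1+3/(np_0)\leq1+1/\theta$. This proves~\eqref{eq:second}.

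The same computation at the outermost associator, where $\alpha_{F^*}=1$, gives
\[
\E[Z^2]\leq2(1+1/\theta)^N\leq2\exp(1/\log\log n).
\]
Hence $\P[Z>0]\geq\E[Z]^2/\E[Z^2]\geq1/3$ for large $n$.\qed

\appendix

\section{Technical proofs for the lower bound}

\subsection{Proof of Lemma~\ref{lem:certificate}}

A cell is blank with probability $\nu=1-p-nq\geq1/4$. For a triple $t$, define
\[
\zeta_t=Y_t-\frac{\mu_t}{\nu}\,\1\{\text{the cell of $t$ is blank}\}.
\]
For $t,t'$ in the same cell, we have $\E[\zeta_t\mid\pi]=0$ and $\E[\zeta_tY_{t'}\mid\pi]=\mu_t\1\{t=t'\}$. By independence of the cells, $\E[\zeta^\alpha Y^\beta\mid\pi]=\1\{\alpha\subseteq\beta\}\mu^\beta$ for $\alpha,\beta\in\mathcal B_D$.

Put $\Xi=\sum_{\alpha\in\mathcal B_D}\omega_\alpha\zeta^\alpha$. By M\"obius inversion of~\eqref{eq:omega},
\[
\E[\Xi\,Y^\beta]=P_\beta\sum_{\alpha\subseteq\beta}\omega_\alpha=\E[xY^\beta].
\]
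When $P_\beta=0$, this holds because $Y^\beta=0$ almost surely. The monomials $Y^\beta$ span the polynomials of degree at most $D$, so $\E[xg]=\E[\Xi g]$. Therefore
\[
\E[(g-x)^2]=\E[x]-2\E[\Xi g]+\E[g^2]\geq\E[x]-\E[\Xi^2].
\]

It remains to bound $\E[\Xi^2]$. Within one cell we have $\sum_t\mu_t=1-\nu$. For real numbers $u_t$, the Cauchy--Schwarz inequality gives
\[
\E\Big[\Big(\sum_tu_t\zeta_t\Big)^2\,\Big|\,\pi\Big]=\sum_tu_t^2\mu_t+\frac1\nu\Big(\sum_tu_t\mu_t\Big)^2\leq4\sum_tu_t^2\mu_t .
\]
Given $\pi$, terms of $\Xi$ that involve different sets of cells are orthogonal. For a fixed set of cells, their Gram matrix is the tensor product of the Gram matrices of the cells. Tensor products preserve the order between positive semidefinite matrices. Hence $\E[\Xi^2\mid\pi]\leq\sum_\alpha4^{|\alpha|}\omega_\alpha^2\mu^\alpha$, and we conclude by averaging over $\pi$.\qed

\subsection{Proof of Lemma~\ref{lem:rank}}

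The argument is an ear decomposition, as in matroid theory. We give it in terms of linear algebra.

\paragraph{Step 1: adding an ear.}
Let $O\subseteq I$ and let $W$ be a subspace of $\F^O$. Let $E$ be a consistent family that is minimal subject to $\spn(E)\cap W\neq\{0\}$. We claim that
\begin{equation}\label{eq:ear}
3\big(\dim(W+\spn E)-\dim W\big)\geq2\,|V(E)\setminus O| .
\end{equation}
By minimality, $E$ is linearly independent, and the span of any proper subfamily meets $W$ trivially. So the dimension increases by at least $|E|-1$. Minimality also provides a nonzero vector $z=\sum_{e\in E}u_ee\in W$ with all $u_e\neq0$.

Let $\deg(i)$ be the number of checks of $E$ that contain $i$, and let $n_2$ be the number of checks with support of size two. Since $z$ vanishes outside $O$, every item of $V(E)\setminus O$ has degree at least two. Counting incidences gives
\[
3|E|-2|V(E)\setminus O|=n_2+\sum_{i\in V(E)\setminus O}(\deg(i)-2)+\sum_{i\in O}\deg(i) .
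\]
To prove~\eqref{eq:ear}, it suffices to show that this is at least three.

Suppose that it is not. By consistency, $z$ has at least two nonzero coordinates, so the last sum is at least two. It follows that $n_2=0$, that all items of $V(E)\setminus O$ have degree two, and that $E$ contains exactly two items $i,j$ of $O$, each of degree one. All nonzero coefficients of the checks are then $\pm1$. So two checks $e,e'$ that share an item outside $O$ satisfy $u_e=\pm u_{e'}$.

Let $e_0$ be the check containing $i$. Let $z'$ be the sum of $u_ee$ over the checks with $u_e=\pm u_{e_0}$. Then $z'$ vanishes outside $\{i,j\}$, while $z'_i=\pm u_{e_0}$ and $z'_j\in\{0,\pm u_{e_0}\}$. Thus $z'$ is a nonzero multiple of a forbidden form. This contradicts consistency and proves~\eqref{eq:ear}.

\paragraph{Step 2: decomposing a consistent family.}
We show that every consistent family $S$ has a partition $S_0,S_1,\dots,S_l$, in which only $S_0$ may be empty, such that
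\begin{equation}\label{eq:decomposition}
3r_U(S)\geq2|V(S_0)\setminus U|+\sum_{b=1}^l\big(2|V(S_b)|-d(S_b)\big) .
\end{equation}
We call $S_0$ \emph{rooted} and the other parts \emph{free}.

Start from $S_0=\emptyset$. As long as $\spn(S\setminus S_0)$ meets $W=\spn(S_0)+\F^U$ nontrivially, add to $S_0$ a minimal subfamily $E\subseteq S\setminus S_0$ with this property. By~\eqref{eq:ear} with $O=U\cup V(S_0)$, the inequality $3r_U(S_0)\geq2|V(S_0)\setminus U|$ is maintained. At the end, $r_U(S)=r_U(S_0)+\dim\spn(S\setminus S_0)$.

If a check $e$ remains, start from $S_1=\{e\}$. Grow it among the remaining checks in the same way, with $W=\spn(S_1)$ and $O=V(S_1)$. The quantity $3\dim\spn(S_1)-2|V(S_1)|$ never decreases. Its initial value $3-2|V(e)|$ is at least $-|V(e)|$, hence at least $-d(S_1)$. At the end, $\spn(S_1)$ meets the span of the remaining checks trivially, so the ranks add. Repeating this until no check remains proves~\eqref{eq:decomposition}.

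\paragraph{Step 3: conclusion.}
For (i), decompose each $\gamma_b$ and add the inequalities~\eqref{eq:decomposition}. No free part $S'$ is loose, so it contributes at least $2|V(S')|-|\partial S'|$. Thus a free part contributes one for each item of its boundary and two for each of its other items. A rooted part contributes two for each of its new items.

Consider a new item of $\gamma$. If it lies in a rooted part, or in at least two free parts, it receives at least two. Otherwise it lies in exactly one part, and outside the boundary of that part, so it again receives two. The total is at least $2v$, which proves (i).

For (ii), apply~\eqref{eq:decomposition} to $H$, with $\partial H$ in place of $U$. Put $w=|V(H)\setminus\partial H|$. If $H$ itself is a free part, then $3r_{\partial H}(H)\geq2(w+2)-3\geq2w$. Otherwise all free parts are proper subfamilies of $H$, so they are not loose. Their boundaries relative to $(H,\partial H)$ are the same as relative to $(\gamma,U)$. The count used for (i) then gives the result.\qed

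\subsection{Proof of Lemma~\ref{lem:count}}

By (P2), the map $\iota\mapsto(\sigma_iy_{\iota(i)})_{i\in J}$ is a bijection onto the vectors $z\in G^J$ for which $(y_B,z)$ is admissible. So $\sum_\iota X^{H^\iota}$ is the number of admissible extensions of $y_B$ to $V(H)$ that satisfy $H$. This number is zero if $H$ is inconsistent.

Let $\xi_1,\dots,\xi_h$ be the forbidden forms on $V(H)$, up to sign. We have $h+1\leq|V(H)|^2+1\leq A^2/10$. For a subspace $W\subseteq\F^{V(H)}$, let $\1_W$ indicate that all the forms of $W$ vanish at $(y_B,z)$. Define $\1_\xi$ in the same way for a single form.

We claim that, for every $l\leq h$, the function $\1_W\prod_{j\leq l}(1-\1_{\xi_j})$ is a signed sum of at most $(h+1)^{\operatorname{codim}W}$ indicators $\1_{W'}$ with $W'\supseteq W$. If one of $\xi_1,\dots,\xi_l$ lies in $W$, the function is zero. Otherwise it equals
\[
\1_W-\sum_{j\leq l}\1_{W+\F\xi_j}\prod_{j'<j}(1-\1_{\xi_{j'}}),
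\]
and the claim follows by induction on the codimension.

Take $W=\spn(H)$ and $l=h$. The number of terms is at most $(A^2/10)^{w+2}\leq(\Lambda/1000)^w$. For each of them,
\[
\sum_{z\in G^J}\1_{W'}=n^{w-r_B(W')}\,\1\{\text{all the forms of }W'\cap\F^B\text{ vanish at }y_B\},
\]
and $r_B(W')\geq r_B(H)$. On admissible vectors $y_B$, the last indicator is constant unless $|B|=2$ and $W'\cap\F^B$ is a line spanned by a vector $e$ with support $B$. In that case $e$ is a check and the indicator is $X_e$.\qed

\section{Proof of Proposition~\ref{prop:stat}}

A group of order $n$ is generated by at most $\log_2n$ elements. Their rows generate the left regular representation, and the row of $a$ is the unique permutation in it that sends the identity to $a$. So there are at most $n(n!)^{\log_2n}\leq\exp(2n\log^2n)$ group laws on $[n]$.

Consider a law that differs from the true one on a fraction $\delta$ of the cells. Its number of agreements with the data is a sum of independent Bernoulli variables, with mean
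\[
m\lambda(1-\delta)+m(1-\lambda)/n\leq2m\lambda .
\]
Put $u=3n\log^2n$. By Bernstein's inequality and a union bound, with probability at least $1-2e^{-n}$, all these sums are within $C'(\sqrt{m\lambda u}+u)$ of their means, for a numerical constant $C'$. Comparing a maximizer with the true law gives $m\lambda\delta\leq2C'(\sqrt{m\lambda u}+u)$. This proves the result when $u\leq m\lambda$. When $u>m\lambda$, it follows from $\delta\leq1$.\qed

\end{document}
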